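\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Basic Tetravalent Oriented Graphs of Cycle Type:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of $\OG(4)$ are the pairs $(\Gamma,G)$ in which $G$ acts half-arc-transitively on a finite connected graph $\Gamma$ of valency four. Poznanovi\'c and Praeger described the basic pairs that have a cyclic normal quotient but no two independent ones. Apart from one explicit family of graphs, $G$ has a unique minimal normal subgroup $T^k$, and $k$ is bounded in terms of the length of the cycle. We give a short, self-contained proof of their theorem, with the same bounds. The main step is to show that, if a normal subgroup $N$ has $r$ orbits on vertices, then the kernel of the action on these orbits is an extension of $N$ by a subgroup of $\Z_2^r$.
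\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simple graph and let $G\leq\Aut(\Gamma)$. One calls $\Gamma$ \textit{$G$-oriented}, or $G$-half-arc-transitive, when $G$ has one orbit on vertices, one orbit on edges, and two orbits on ordered pairs of adjacent vertices. The valency is then even \cite{Tutte}, and four is the first valency giving connected examples other than cycles. The family of pairs $(\Gamma,G)$ with $\Gamma$ connected, $4$-valent and $G$-oriented is denoted by $\OG(4)$.

Al-bar, Al-kenani, Muthana, Praeger and Spiga \cite{global} proposed studying this family through its normal quotients. For $N\unlhd G$, the \textit{normal quotient} $\Gamma_N$ has the $N$-orbits as vertices, two distinct orbits being adjacent when some edge of $\Gamma$ joins them. A pair is \textit{basic} if $\Gamma_N$ is $K_1$, $K_2$ or a cycle $\C_r$ ($r\geq3$) whenever $1\neq N\unlhd G$. It is basic of \textit{cycle type} if a cycle does occur. Every pair in $\OG(4)$ is a normal cover of a basic one \cite{global}, and the basic pairs not of cycle type are described in \cite{global,biquasi}.

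Write $\tilde N$ for the kernel of the action of $G$ on the set of $N$-orbits. A cyclic quotient $\Gamma_N$ is \textit{$G$-oriented} if $G$ acts on it by rotations, and \textit{$G$-unoriented} otherwise. Following \cite{cyclic}, two cyclic quotients $\Gamma_M$ and $\Gamma_N$ are \textit{independent} if $\Gamma_{\tilde M\cap\tilde N}$ is not a cycle. The basic pairs with independent cyclic quotients are classified in \cite{independent}. The remaining pairs of cycle type are the subject of the following theorem of Poznanovi\'c and Praeger \cite[Theorem 1.1]{PP}. For the graphs $\overline{\C}_r(2,t)$, see Definition~\ref{def:PX}.

\begin{Theorem}\label{main}
Let $(\Gamma,G)\in\OG(4)$ be a basic pair of cycle type with no independent cyclic normal quotients. Then we are in one of the following two cases.
\begin{enumerate}[1.]
\item Every cyclic normal quotient is $G$-oriented, and either
 \begin{enumerate}[(a)]
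 \item $\soc(G)$ is a $2$-group and $\Gamma\cong\overline{\C}_r(2,t)$ for some $r\geq3$ and $t\geq1$; or
 \item $G$ has a unique minimal normal subgroup $N\cong T^k$, with $T$ simple and $T\ncong\Z_2$, and $\Gamma_N\cong\C_r$ for some $r\geq3$. Here $k\leq r2^r$ if $N$ is nonabelian, and $k\leq r$ if $N$ is abelian.
 \end{enumerate}
\item Every cyclic normal quotient is $G$-unoriented, $G$ has a unique minimal normal subgroup $N\cong T^k$ with $T$ simple, and $\Gamma_N\cong\C_r$ for some $r\geq3$. Here $k\leq 2r$ if $N$ is nonabelian, and $k\leq r-1$ if $N$ is abelian.
\end{enumerate}
\end{Theorem}

The proof in \cite{PP} obtains the four bounds by four separate arguments. The bound $r2^r$ comes from studying generators of the group induced on the simple direct factors of $N$. The bound $r-1$ comes from an analysis of the irreducible representations of cyclic and dihedral groups over $\mathbb{F}_p$, using Singer cycles. Case 1(a) relies on a classification theorem of Praeger \cite[Theorem 2.9]{Praeger}.

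Our proof needs none of these. Its main step is Proposition~\ref{kernel}: if \emph{any} normal subgroup $N$ has $r$ orbits on vertices, then $\tilde N/N$ embeds in $\Z_2^r$. This gives the uniqueness of $N$ and the bound $r2^r$ at once. Both abelian bounds then come from the orbit of a single eigenvector, and Case 1(a) from a short induction on line digraphs. Beyond the definitions, we use only textbook facts about finite groups. We do not reprove the finer information in \cite{PP} that lies outside Theorem~\ref{main}, such as the examples attaining the bounds.

Several ingredients have earlier sources. Proposition~\ref{kernel} extends \cite[Lemma 4.7]{PP}, which treats a semiregular subgroup with an oriented cyclic quotient by an argument credited there to Poto\v{c}nik. That argument uses orbits on oriented edges, and we remove the semiregularity hypothesis by using oriented walks of a suitable length. A common eigenvector is used for the oriented case in \cite[Theorem 4.10]{PP}, and we observe that it settles the unoriented case too. Lemma~\ref{line} is a form of the out-valency two case of Praeger's theorem. Its proof uses the line digraph operator and its inverse, which were developed for these graphs by Maru\v{s}i\v{c} and Nedela \cite{MN}. A similar descent step appears in Zhou's proof of \cite[Lemma 3.2]{Zhou}.

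Section~\ref{sec:prelim} contains the two general tools, and Section~\ref{sec:cyclic} locates the minimal normal subgroups. The oriented and unoriented cases occupy Sections~\ref{sec:oriented} and~\ref{sec:unoriented}, and Section~\ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

All groups, graphs and digraphs are finite, and groups act on the right. We write $C_r$ for the group of rotations of $\C_r$, and $D_r$ for its full automorphism group, of order $2r$.

\subsection{$G$-Oriented Graphs}

Let $(\Gamma,G)\in\OG(4)$. Fix one of the two $G$-orbits on ordered pairs of adjacent vertices, and write $\alpha\to\beta$ when $(\alpha,\beta)$ belongs to it. This orients $\Gamma$. Each vertex $\alpha$ has two out-neighbours and two in-neighbours, and $G_\alpha$ is transitive on each of these pairs.

An \textit{oriented $m$-arc}, for $m\geq0$, is a sequence $\alpha_0\to\alpha_1\to\dots\to\alpha_m$. It has two \textit{extensions}, each obtained by appending an out-neighbour of $\alpha_m$. Every vertex can be reached from every other by an oriented arc of some length. Indeed, let $R(\alpha)$ be the set of vertices reachable from $\alpha$. These sets all have the same size, and $R(\beta)\subseteq R(\alpha)$ when $\alpha\to\beta$. By connectivity they all coincide, and so they equal $V\Gamma$.

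\subsection{Normal Quotients in $\OG(4)$}

Let $N$ be an intransitive normal subgroup of $G$. Then no $N$-orbit contains an edge. Otherwise, by edge-transitivity, every edge would lie inside an $N$-orbit and $\Gamma$ would be disconnected. Hence the neighbours of a vertex $\alpha$ meet exactly those $N$-orbits that are adjacent to $\alpha^N$ in $\Gamma_N$.

\begin{Proposition}\label{kernel}
Let $(\Gamma,G)\in\OG(4)$, and let $N\unlhd G$ have $r$ orbits on $V\Gamma$.
\begin{enumerate}[(a)]
\item The group $\tilde N/N$ is isomorphic to a subgroup of $\Z_2^r$.
\item If the two out-neighbours of each vertex lie in different $N$-orbits, then $\tilde N=N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For an $N$-orbit $\Delta$, let $A_m(\Delta)$ be the set of oriented $m$-arcs starting in $\Delta$. This set is $\tilde N$-invariant and has size $2^m|\Delta|$. The number $c_m$ of $N$-orbits in it does not depend on $\Delta$, since $G$ normalises $N$ and is vertex-transitive. We have $c_0=1$, and $c_m>1$ as soon as $2^m>|N|$. Fix the least $m\geq 0$ with $c_{m+1}>1$, so that $c_m=1$.

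Take any $a\in A_m(\Delta)$. Since $N$ is transitive on $A_m(\Delta)$, every $N$-orbit in $A_{m+1}(\Delta)$ contains an extension of $a$. Hence $c_{m+1}=2$, and the two extensions of $a$ lie in different $N$-orbits. Now $\tilde N$ permutes the two $N$-orbits in each of the $r$ sets $A_{m+1}(\Delta)$. This gives a homomorphism $\tilde N\to\Z_2^r$ whose kernel $L$ contains $N$.

Suppose that $x\in L$ fixes an oriented $m$-arc $(\alpha_0,\dots,\alpha_m)$. It cannot interchange the two extensions, so it fixes both. Thus it fixes the oriented $m$-arc $(\alpha_1,\dots,\alpha_{m+1})$ for each out-neighbour $\alpha_{m+1}$ of $\alpha_m$. Repeating this, $x$ fixes every vertex reachable from $\alpha_m$, and so $x=1$. Therefore $L$ is semiregular on $A_m(\Delta)$, while its subgroup $N$ is transitive on this set. Hence $L=N$, which proves (a).

In (b), the two oriented edges leaving a vertex end in different $\tilde N$-orbits, so no element of $\tilde N$ maps one to the other. Hence $m=0$, the homomorphism is trivial, and $\tilde N=L=N$.
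\end{proof}

\subsection{Minimal Normal Subgroups of Finite Groups}

A minimal normal subgroup of a finite group has the form $T^k$ with $T$ simple. When $T\cong\Z_p$, we treat it as a $k$-dimensional vector space over $\mathbb{F}_p$, written additively, on which the group acts by conjugation.

\begin{Lemma}\label{rank}
Let $N\cong T^k$ be a minimal normal subgroup of a finite group $G$.
\begin{enumerate}[(a)]
\item If $N$ is nonabelian, then $k$ divides $|G:N|$.
\item Suppose that $N$ is abelian, and that $N\leq H\leq G$ with $H/N$ an elementary abelian $2$-group (possibly trivial). Then some nonzero $v\in N$ satisfies $v^h=\pm v$ for all $h\in H$. Its images under any set of right coset representatives of $H$ in $G$ span $N$. In particular $k\leq|G:H|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because $G/N$ permutes the $k$ simple direct factors of $N$ transitively.

For (b), note that $H$ acts on $N$ through $H/N$. Let $W$ be a minimal nonzero $H$-invariant subspace. Each $h\in H$ satisfies $(h-1)(h+1)=0$ on $W$, and so has an eigenvalue $\pm1$ there. As $H/N$ is abelian, the corresponding eigenspace is $H$-invariant and hence equals $W$. Take any nonzero $v\in W$. By the minimality of $N$, the $G$-conjugates of $v$ span $N$. Finally, $v^{hx}=\pm v^x$ for all $h\in H$ and $x\in G$.
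\end{proof}

\section{Cyclic Normal Quotients}\label{sec:cyclic}

If $\Gamma_N\cong\C_r$, then $G/\tilde N$ is a vertex- and edge-transitive subgroup of $D_r$. A proper such subgroup has order $r$, so it is regular on vertices and on edges and contains no reflection. Thus $G/\tilde N$ is $C_r$ in the oriented case and $D_r$ in the unoriented case. The next lemma is essentially \cite[Lemma 2.1]{cyclic}.

\begin{Lemma}\label{types}
Let $(\Gamma,G)\in\OG(4)$ have a cyclic normal quotient $\Gamma_N$, and let $\alpha\in V\Gamma$.
\begin{enumerate}[(a)]
\item If $\Gamma_N$ is $G$-oriented, then $G_\alpha\leq\tilde N$, and the out-neighbours of $\alpha$ lie in one $N$-orbit.
\item If $\Gamma_N$ is $G$-unoriented, then the out-neighbours of $\alpha$ lie in different $N$-orbits, and $\tilde N=N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stabiliser of $\alpha^N$ in $G$ is $NG_\alpha$, and the two out-neighbours of $\alpha$ form a $G_\alpha$-orbit. In (a), $G_\alpha$ acts trivially on $\Gamma_N$, which gives both assertions. In (b), some element of $G_\alpha$ interchanges the two $N$-orbits adjacent to $\alpha^N$, so each of them contains an out-neighbour of $\alpha$. Proposition~\ref{kernel}(b) then gives $\tilde N=N$.
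\end{proof}

\medskip
\noindent\textbf{Standing notation.} From now on $(\Gamma,G)$ satisfies the hypotheses of Theorem~\ref{main}, and $r\geq3$ is the greatest length of a cyclic normal quotient. We let $K$ be the kernel of the action of $G$ on a quotient of this length, so that $\Gamma_K\cong\C_r$ and $\tilde K=K$.

\begin{Lemma}\label{finest}
If $\Gamma_M$ is a cyclic normal quotient, then each $K$-orbit lies in an $M$-orbit. Moreover, $\Gamma_M$ is $G$-oriented if and only if $\Gamma_K$ is.
\end{Lemma}

\begin{proof}
As $\Gamma_K$ and $\Gamma_M$ are not independent, $\Gamma_{K\cap\tilde M}$ is a cycle. So $K\cap\tilde M$ has at most $r$ orbits, and these must be the $K$-orbits. This proves the first assertion.

The neighbours of a vertex meet exactly two $K$-orbits and exactly two $M$-orbits. Hence two of them share an $M$-orbit if and only if they share a $K$-orbit. Apply this to the two out-neighbours and use Lemma~\ref{types}.
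\end{proof}

\subsection{Describing the Socle}

\begin{Lemma}\label{socle}
Every minimal normal subgroup $N$ of $G$ has the same orbits as $K$. That is, $\tilde N=K$ and $\Gamma_N=\Gamma_K$.
\end{Lemma}

\begin{proof}
Suppose that $N\nleq K$, so that $N\cap K=1$. Then $N$ acts faithfully on $\Gamma_K$, as a minimal normal subgroup of $C_r$ or $D_r$. Such a subgroup consists of rotations. Otherwise it would meet $C_r$ trivially and be generated by a central reflection, which is impossible for $r\geq3$. So no non-identity element of $N$ fixes a $K$-orbit, and distinct vertices of a $K$-orbit lie in distinct $N$-orbits.

The four neighbours of a vertex $\alpha$ lie in two $K$-orbits, so two of them, say $\beta$ and $\beta'$, share a $K$-orbit. Then $\beta^N\neq\beta'^N$. In particular $N$ is intransitive, so neither of these orbits contains $\alpha$. Thus $N$ has at least three orbits, and $\Gamma_N$ is a cycle because $(\Gamma,G)$ is basic. Now Lemma~\ref{finest} gives $\beta^N=\beta'^N$, a contradiction.

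Hence $N\leq K$. So $N$ has at least $r$ orbits, and $\Gamma_N$ is a cycle because $(\Gamma,G)$ is basic. By the maximality of $r$, the $N$-orbits are the $K$-orbits.
\end{proof}

\section{Oriented-Cycle Type}\label{sec:oriented}

In this section $\Gamma_K$ is $G$-oriented, so $|G:K|=r$. By Lemma~\ref{socle} and Proposition~\ref{kernel}(a), each minimal normal subgroup $N$ of $G$ lies in $K$, and
\begin{equation}\label{eq:quot}
K/N\ \text{ is an elementary abelian $2$-group of order at most } 2^r.
\end{equation}

\subsection{Oriented-Cycle Type: socle not a $2$-group}

\begin{Proposition}\label{orientedbounds}
Suppose that $\Gamma_K$ is $G$-oriented and that $G$ has a minimal normal subgroup $N\cong T^k$ with $T\ncong\Z_2$. Then $N$ is the only minimal normal subgroup of $G$. Moreover, $k$ divides $r2^r$ if $N$ is nonabelian, and $k\leq r$ if $N$ is abelian.
\end{Proposition}

\begin{proof}
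If $M\neq N$ were another minimal normal subgroup, then $N$ would embed in $K/M$. This is impossible, as $K/M$ is a $2$-group by \eqref{eq:quot}. Also by \eqref{eq:quot}, the index $|G:N|$ divides $r2^r$. Both bounds now follow from Lemma~\ref{rank}, taking $H=K$ in part (b).
\end{proof}

\subsection{Oriented-Cycle Type: socle a $2$-group}

Digraphs in this subsection may have loops and parallel edges, and they are called connected if the underlying graph is. The \textit{line digraph} $\mathcal{L}(D)$ of a digraph $D$ has the edges of $D$ as its vertices, with $e\to f$ when the head of $e$ is the tail of $f$. For $n\geq3$ and $t\geq1$, the following digraphs are those of \cite[Definition 2.6]{Praeger}.

\begin{Definition}\label{def:PX}
Let $n\geq1$. For $t\geq1$, the digraph $\C_n(2,t)$ has vertex set $\Z_n\times\Z_2^t$ and edges
\[
(i;x_1,\dots,x_t)\to(i+1;y,x_1,\dots,x_{t-1}),\qquad y\in\Z_2 .
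\]
Its underlying graph is $\overline{\C}_n(2,t)$. The digraph $\C_n(2,0)$ has vertex set $\Z_n$, with one edge from $i$ to $i+1$ for each $y\in\Z_2$.
\end{Definition}

Give the edge determined by $(i;x_1,\dots,x_t)$ and $y$ the name $(i+1;y,x_1,\dots,x_t)$. This naming is an isomorphism
\begin{equation}\label{eq:line}
\mathcal{L}(\C_n(2,t))\cong\C_n(2,t+1)\qquad(t\geq0).
\end{equation}

\begin{Lemma}\label{line}
Let $D$ be a connected edge-transitive digraph in which all in-valencies and out-valencies equal $2$. Suppose that an abelian group $A$ acts on $D$ so that any two edges with a common tail, or with a common head, lie in the same $A$-orbit. Then $D\cong\C_n(2,t)$ for some $n\geq1$ and $t\geq0$.
\end{Lemma}

\begin{proof}
We use induction on the number of vertices. If two edges are parallel, then by edge-transitivity every edge is parallel to another, and connectivity gives $D\cong\C_n(2,0)$. So assume that there are no parallel edges, and write $D^+(\alpha)$ for the pair of out-neighbours of $\alpha$.

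Suppose that $D^+(\alpha)=\{\beta,\beta'\}$ and $\alpha'\to\beta$. Choose $x,y\in A$ mapping the edge $(\alpha,\beta)$ to $(\alpha',\beta)$ and to $(\alpha,\beta')$ respectively. Then $xy=yx$ maps $(\alpha,\beta)$ to $(\alpha',\beta')$, so $D^+(\alpha')=D^+(\alpha)$. Thus the sets $D^+(\alpha)$ partition the vertices of $D$ into pairs.

Let $D'$ be the digraph whose vertices are these pairs and whose edges are the vertices of $D$, where the edge $\alpha$ runs from the pair containing $\alpha$ to the pair $D^+(\alpha)$. Then $D=\mathcal{L}(D')$. So $D'$ is connected, and its in-valencies and out-valencies equal $2$.

The group $\Aut(D)$ acts on $D'$. It is transitive on the vertices of $D$, and hence on the edges of $D'$. Two edges of $D'$ with a common tail (or head) are vertices of $D$ with a common in-neighbour (or out-neighbour), so they lie in one $A$-orbit. Thus $D'$ satisfies the hypotheses, and it has half as many vertices as $D$. The result follows by induction and \eqref{eq:line}.
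\end{proof}

\begin{Proposition}\label{twogroup}
Suppose that $\Gamma_K$ is $G$-oriented and that some minimal normal subgroup of $G$ is a $2$-group. Then $\soc(G)$ is a $2$-group, and $\Gamma\cong\overline{\C}_n(2,t)$ for some $n\geq3$ and $t\geq1$.
\end{Proposition}

\begin{proof}
By \eqref{eq:quot}, $K$ is a nontrivial $2$-group, and it contains $\soc(G)$. Its Frattini subgroup $\Phi(K)$ is normal in $G$. If $\Phi(K)\neq1$, then it contains a minimal normal subgroup of $G$, and so it is transitive on each $K$-orbit by Lemma~\ref{socle}. Then $K=\Phi(K)K_\alpha$, and hence $K=K_\alpha$, for every vertex $\alpha$. This contradicts $K\neq1$. So $\Phi(K)=1$, and $K$ is abelian.

By Lemma~\ref{types}(a), $K$ contains every vertex stabiliser. So Lemma~\ref{line} applies to $\Gamma$ with its orientation and with $A=K$, and this digraph is isomorphic to some $\C_n(2,t)$. It has no parallel edges, so $t\geq1$. It has no directed cycles of length $1$ or $2$, while the vertices $(i;0,\dots,0)$ form a directed cycle of length $n$, so $n\geq3$.
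\end{proof}

\section{Unoriented-Cycle Type}\label{sec:unoriented}

\begin{Proposition}\label{unorientedbounds}
Suppose that $\Gamma_K$ is $G$-unoriented. Then $G$ has a unique minimal normal subgroup $N\cong T^k$. Moreover, $k$ divides $2r$ if $N$ is nonabelian, and $k\leq r-1$ if $N$ is abelian.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{socle} and~\ref{types}(b), every minimal normal subgroup $N$ satisfies $N=\tilde N=K$. So $N$ is unique and $G/N\cong D_r$. If $N$ is nonabelian, then $k$ divides $2r$ by Lemma~\ref{rank}(a).

Suppose that $N$ is abelian. Let $\sigma,\varphi\in G$ induce on $\Gamma_K$ a rotation of order $r$ and a reflection, respectively. Lemma~\ref{rank}(b), with $H=N\langle\varphi\rangle$, gives a vector $v$ and a sign $\varepsilon=\pm1$ such that $v^\varphi=\varepsilon v$ and the vectors $v_i=v^{\sigma^i}$ ($i\in\Z_r$) span $N$. We have $v_i^\sigma=v_{i+1}$ and $v_i^\varphi=\varepsilon v_{-i}$. Hence the sum
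\[
w=v_0+v_1+\dots+v_{r-1}
\]
satisfies $w^\sigma=w$ and $w^\varphi=\varepsilon w$. If $w=0$, then the $v_i$ are linearly dependent and $k\leq r-1$. If $w\neq0$, then $w$ spans a $G$-invariant subspace, and so $k=1\leq r-1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N\cong T^k$ be a minimal normal subgroup of $G$. By Lemma~\ref{socle}, $\Gamma_N=\Gamma_K\cong\C_r$. By Lemma~\ref{finest}, the cyclic normal quotients are either all $G$-oriented or all $G$-unoriented. If they are $G$-oriented, then Proposition~\ref{twogroup} gives Case 1(a) when $T\cong\Z_2$, and Proposition~\ref{orientedbounds} gives Case 1(b) otherwise. If they are $G$-unoriented, then Proposition~\ref{unorientedbounds} gives Case 2.
\end{proof}

\end{document}
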